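\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}

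\title{Generation of Arithmetic Unitary Groups by Quantum Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be a finite universal set of quantum gates containing the classical reversible gates. We show that every unitary matrix over the ring of $\cG$ which is congruent to the identity modulo a fixed non-zero ideal is an exact circuit with ancillas. If $\cG$ contains the Fourier gate, in any dimension, no congruence is needed. If the gates have algebraic entries, then the ancilla-free circuits on sufficiently many wires form an $S$-arithmetic group up to scalars. In the appendix we show that exact synthesis over classically controlled algebraic gates is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Identifying the group generated by a given list of matrices is an old problem in algebra and number theory. Even if the matrices generate a Zariski dense subgroup of an arithmetic group, it is usually hard to tell whether this subgroup has finite index or is \emph{thin} \cite{Sarnak}. Most criteria for finite index rely on unipotent elements (see for example \cite{Venkataramana}), and a group of unitary matrices has no non-trivial ones.

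In quantum computing the generators are called gates, and the problem is called exact synthesis. Kliuchnikov, Maslov and Mosca \cite{KMM} for one qubit, and Giles and Selinger \cite{GS} for several, proved that Clifford+$T$ circuits with ancillas implement precisely the unitary matrices over $\ZZ[i,1/\sqrt2]$. Amy, Glaudell and Ross \cite{AGR} began a systematic study of the universal extensions of the classical reversible gates from this point of view, and treated four subrings of $\ZZ[i,1/\sqrt 2]$. Cyclotomic gate sets for qubits and qutrits followed \cite{AGKMMR,GRWY,KSVWY}. Recently Deaconu \cite{Deaconu} characterized the Clifford-cyclotomic circuits of prime power degree in every prime dimension, with one ancilla, and also without ancillas on two or more wires.

Arithmeticity is what allows automorphic methods to be applied to the efficiency of a gate set \cite{PS}. It is not a consequence of universality: Evra and Parzanchevski \cite{EP} showed that the Clifford+$T$ gates on a single qutrit generate a thin group. This leaves the question of which gate sets are arithmetic and admit a number-theoretic description of their circuits.

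In this paper we answer the question for all universal extensions of the classical gates, once the number of wires is large. Fix $d\geq 2$. A \emph{wire} is a copy of $\CC^d$, and a \emph{gate} is a unitary matrix acting on a tensor product of wires. For a finite set $\cG$ of gates, let $C_n\subseteq U(d^n)$ be the group generated by the even permutation matrices and by the gates of $\cG$ applied to any of $n$ wires. For $d=2$ and $n\geq4$ the even permutations are exactly the circuits in NOT, CNOT and Toffoli \cite{SPMH}. A matrix $U\in U(d^n)$ is \emph{implementable with $m$ ancillas} if some $C\in C_{n+m}$ acts as $U$ on the states whose $m$ additional wires are $|0\rangle$, that is, $C=U\oplus V$ for some $V$. It is \emph{implementable} if this holds for some $m$.

We call $\cG$ \emph{admissible} if some gate is not monomial and some gate does not have $\one=(1,\dots,1)$ as an eigenvector. Every universal gate set is admissible, since otherwise $C_n$ is monomial or has an invariant line. The \emph{ring of $\cG$} is the ring $R$ generated by the products $\alpha\bar\beta$, where $\alpha$ and $\beta$ are entries of the same gate. The \emph{Fourier gate} is $F_d=(\zeta^{jk}/\sqrt d)_{0\leq j,k<d}$ with $\zeta=e^{2\pi i/d}$. Our main result is the following.

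\begin{theorem*}
Let $\cG$ be a finite admissible set of gates and $R$ its ring.
\begin{enumerate}
\item There is a non-zero ideal $I$ of $R$ such that, for every $n$, every $U\in U_{d^n}(R)$ with $U\equiv 1 \bmod I$ is implementable. If $F_d\in\cG$, then one can take $I=R$.
\item Suppose that $R$ consists of algebraic numbers. Then for all sufficiently large $n$ the group $C_n$ contains a subgroup of finite index of the $S$-arithmetic group $SU_{d^n}(R)$, and modulo scalars this subgroup has finite index in $C_n$. Moreover, after shrinking $I$, one ancilla suffices in \textup{(1)} for all sufficiently large $n$.
\end{enumerate}
\end{theorem*}

The ideal in (1) cannot be omitted. For the qubit gate $\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$ we have $R=\ZZ[1/5]$ and every circuit is monomial modulo $3$, whereas the reflection in $(1,1,1,1,1,0,0,0)$ is not. By (2), this gate and the classical gates nevertheless generate a subgroup of finite index in $SO_{2^n}(\ZZ[1/5])$ for large $n$. By \cite{EP}, part (2) can fail for $n=1$.

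For the gate sets they consider, the papers quoted above give explicit bounds on the number of wires, which we do not. The cases that are new here include:
\begin{itemize}
\item gates with \emph{arbitrary algebraic} entries, in particular gate sets with no Hadamard or Fourier gate;
\item the Fourier gate in \emph{composite} dimension (Corollary~\ref{cor:fourier});
\item gates with \emph{transcendental} entries, in part (1).
\end{itemize}

The classical synthesis algorithms lower the denominator of a column step by step. For general gates there is no evident way to do this, and we use reflections instead. Sending $x$ to $y$ by the reflection in $x-y$, after an adjustment which makes that reflection available, is the usual technique in generation theorems for local lattices \cite{OP,BH}. In our setting $x-y$ is not known to be a root, but its small multiples extend to roots. The extra coordinates of such a root act as a catalyst. We split $x$ into many small multiples of itself and convert them one at a time, borrowing each catalyst from a single spare basis vector. The reuse of a catalyst on many small copies of a state appears in work of Belovs, Jeffery and Yolcu \cite{BY,BJY}, where it leads to approximate algorithms. Here every step is exact. The passage from vectors to matrices follows Kliuchnikov \cite{Kliuchnikov}. To bound the dimension, we find orthogonal unit vectors by strong approximation, in the manner of Kneser \cite{Kneser}.

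Section~\ref{sec:prelim} fixes the notation and recalls the results on arithmetic groups that we need. In Section~\ref{sec:level} circuits are replaced by level operators. The Fourier case is treated in Section~\ref{sec:fourier} and the general case of (1) in Section~\ref{sec:general}. Part (2) is proved in Section~\ref{sec:arith}. The appendix gives a local-global principle for exact synthesis.

\section{Unitary groups over subrings of $\CC$}\label{sec:prelim}

We equip $\CC^N$ with the form $\sprod xy=\sum x_i\bar y_i$ and the standard basis $e_1,\dots,e_N$. We identify $\CC^N$ with a subspace of $\CC^{N+1}$ by appending a zero, and a matrix $A$ with $A\oplus(1)$. The concatenation of two vectors is written $x\oplus y$. We put $x^\pm=x\oplus(-x)$, write $\Sigma x$ for the sum of the entries of $x$, and let $\one_n$ be the vector consisting of $n$ ones. A vector is \emph{over} a set if its entries lie in that set.

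For $\sprod\rho\rho=2$ let $r_\rho(x)=x-\sprod x\rho\rho$ be the \emph{reflection} in $\rho$. Then $Ar_\rho A^{-1}=r_{A\rho}$ for unitary $A$. If $v,v'$ are orthonormal, then $r_{v-v'}$ exchanges them and fixes their orthogonal complement. In particular $r_{e_i-e_j}$ is a transposition.

For a subring $R\subseteq\CC$ stable under conjugation, $U_N(R)$ is the group of unitary matrices over $R$, and $SU_N(R)$ is its subgroup of determinant $1$. For an ideal $I$ we write $U_N(R,I)$ and $SU_N(R,I)$ for the subgroups of matrices congruent to $1$ modulo $I$.

The next two theorems are used only in Section~\ref{sec:arith}. Let $K$ be a number field and $S$ a finite set of places of $K$ containing the Archimedean ones.

\begin{theorem}[{\cite[104:3]{OMeara}}]\label{thm:sa}
Let $(W,Q)$ be a non-degenerate quadratic space over $K$ of dimension at least $4$ which represents $1$ and is isotropic at some place of $S$. Let $L$ be a full lattice in $W$ over the $S$-integers. Suppose that for each $\fq\notin S$ we are given $w_\fq\in L_\fq$ with $Q(w_\fq)=1$. Then there is $w\in L$ with $Q(w)=1$ which is arbitrarily close to $w_\fq$ at finitely many prescribed places $\fq\notin S$.
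\end{theorem}

\begin{theorem}[{\cite[\S5.4]{PR}, \cite[\S I.3 and \S VIII.2]{Margulis}}]\label{thm:arith}
Let $\bG$ be a connected absolutely almost simple $K$-group and $\Lambda\subseteq\bG(K)$ an $S$-arithmetic subgroup. Then $\Lambda$ is finitely generated, and its image under a $K$-isogeny is $S$-arithmetic. If $\sum_{\fp\in S}\operatorname{rank}_{K_\fp}\bG\geq2$, then $\Lambda$ is Zariski dense and each infinite normal subgroup of $\Lambda$ has finite index.
\end{theorem}

\section{Level operators and reflections}\label{sec:level}

In this section we pass from tensor products to direct sums. Let $\cH$ be a finite set of unitary matrices, of any sizes, and let $R$ be the ring generated by their entries and the conjugates of these. We call $\cH$ \emph{admissible} if some $G\in\cH$ is not monomial and some $G\in\cH$ satisfies $G\one\neq\one$.

\begin{definition}
For $N$ at least the size of every matrix in $\cH$, let $\Gamma_N\subseteq U_N(R)$ be the group generated by $\cH$ and the permutation matrices. Let $\Gamma=\bigcup_N\Gamma_N$. We write $x\sim y$ if $y\in\Gamma x$, and $x\precsim y$ if $x\oplus z\sim y$ for some $z$. A \emph{root} is a vector $\rho\sim(1,-1)$.
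\end{definition}

Both relations are transitive, are preserved under multiplication by scalars and are compatible with $\oplus$. The following consequences are used throughout.
\begin{gather}
\text{If $x\oplus h\sim y\oplus h$ and $h\precsim z$, then $x\oplus z\sim y\oplus z$.}\label{eq:borrow}\\
\text{If $u\sim(1)$, then $x\sim\textstyle\bigoplus_i u_ix$, and $u^{\otimes m}\sim(1)$ for all $m$.}\label{eq:split}\\
\text{If $\rho$ is a root, then $r_\rho\in\Gamma$.}\label{eq:root}
\end{gather}
For \eqref{eq:split}, replace each entry $\alpha$ of $x$ by $\alpha u$. For \eqref{eq:root}, conjugate a transposition.

\begin{lemma}\label{lem:frame}
Let $U\in U(n)$ and $N\geq 2n$. If $r_{Ue_i-e_{n+i}}\in\Gamma_N$ for $1\leq i\leq n$, then $U\oplus U^{-1}\in\Gamma_N$.
\end{lemma}

\begin{proof}
The product of these $n$ reflections acts on $\CC^n\oplus\CC^n$ by $x\oplus y\mapsto Uy\oplus U^{-1}x$. Compose it with the permutation $x\oplus y\mapsto y\oplus x$.
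\end{proof}

\begin{lemma}\label{lem:circuit}
Let $\cG$ be a finite admissible set of gates, and let $\cH$ consist of the matrices
\[G_g=(g\otimes g^{-1})\oplus(g\otimes g^{-1}),\qquad g\in\cG.\]
Then $\cH$ is admissible and $R$ is the ring of $\cG$. For all sufficiently large $n$, every element of $\Gamma_{d^n}$ of determinant $1$ lies in $C_n$.
\end{lemma}

\begin{proof}
The entries of $g\otimes g^{-1}$ are the products $\alpha\bar\beta$ with $\alpha,\beta$ entries of $g$. If $g\otimes g^{-1}$ is monomial, then so is $g$. If it fixes $\one\otimes\one$, then $\one$ is an eigenvector of $g$. This proves the first assertion.

Suppose that $g$ acts on $k$ wires, and let $\tilde g\in C_n$ be $g$ applied to the first $k$ of $n>2k$ wires. Let $P$ be the permutation which swaps the first $k$ wires with the next $k$ if the remaining wires are in one of two chosen basis states, and which does nothing otherwise. It consists of two copies of one permutation, so it is even. The circuit $\tilde gP\tilde g^{-1}P$ acts as $G_g$ on $2d^{2k}$ coordinates and trivially on the others. For large $n$ it is conjugate to $G_g$ under an even permutation.

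Thus $C_n$ contains the group generated by $\cH$ and the even permutations. For large $n$ this group is normalized by the transposition of the last two coordinates. Since $\det G_g=1$, it is the kernel of the determinant on $\Gamma_{d^n}$.
\end{proof}

\section{The Fourier case}\label{sec:fourier}

In this section we assume that $G_{F_d}\in\cH$. The first row and the first column of $F_d\otimes F_d^{-1}$ have all entries equal to $1/d$. Hence
\begin{equation}\label{eq:fourier}
(1)\sim d^{-1}\one_{d^2}\qquad\text{and}\qquad \bigl((\alpha+\beta)/d\bigr)\precsim(\alpha,\beta).
\end{equation}

\begin{lemma}\label{lem:phase}
Let $w\sim(-1)$. For all sufficiently large $M$, some element of $\Gamma$ multiplies $w$ by $\zeta$ and fixes $w^\perp\cap\CC^M$ pointwise. Moreover $(\zeta)\sim(1)$.
\end{lemma}

\begin{proof}
For the cyclic shift $X$ we have $F_dXF_d^{-1}=\diag(1,\zeta,\dots,\zeta^{d-1})$. Conjugating a permutation matrix by $G_{F_d}$, we therefore obtain a diagonal matrix in $\Gamma$ with an entry $\zeta$. After permuting the coordinates, it acts on $\CC^M$ as $\diag(\zeta,1,\dots,1)$. Now conjugate by an element $\gamma\in\Gamma_M$ with $\gamma e_1=-w$.
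\end{proof}

\begin{lemma}\label{lem:summand}
If $t$ is a vector over $R$, then $d^{-m}t\precsim(-1)$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $A$ be the set of $\alpha\in R$ with $(d^{-m}\alpha)\precsim(1)$ for some $m$, and hence for all large $m$. It contains the entries of all elements of $\Gamma$ and is closed under multiplication. If $t$ is a vector over $A$, then $d^{-m}t\precsim(1)$ for large $m$, because $(1)\sim d^{-s}\one_{d^{2s}}$ for every $s$. By \eqref{eq:fourier} it follows that $A$ is closed under addition. It contains $\zeta$, and so it contains $-1=\zeta+\dots+\zeta^{d-1}$. Thus $A=R$. Apply this to $-t$ and multiply by $-1$.
\end{proof}

\begin{proposition}\label{prop:fourier}
If $v$ is a unit vector over $R$, then $v\oplus(-1)$ is a root. Consequently $U\oplus U^{-1}\in\Gamma$ for every $U\in U_n(R)$.
\end{proposition}

\begin{proof}
The vectors $t_j=v\oplus(\zeta^j,\zeta^{2j},\dots,\zeta^{(d-1)j})$, $0\leq j<d$, are pairwise orthogonal, and
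\[\sum_jt_j=dv\oplus0,\qquad \sum_j\zeta^{-j}t_j=0\oplus(d,0,\dots,0).\]
By Lemma~\ref{lem:summand} there are $m\geq1$ and $h$ with $d^{-m}t_0\oplus h\sim(-1)$. Since we may multiply any entry by $\zeta$, all the vectors $w_j=d^{-m}t_j\oplus h$ satisfy $w_j\sim(-1)$. The vector
\[x_j=d^{-m}\Bigl(\sum_{l<j}\zeta^{-l}t_l+\sum_{l\geq j}t_l\Bigr)\oplus h\]
is the sum of $w_j$ and a vector orthogonal to $w_j$. Use Lemma~\ref{lem:phase} to multiply the component $w_j$ by $\zeta^{-j}$, and then multiply the entries in the last block by $\zeta^j$. This shows $x_j\sim x_{j+1}$. With $\varepsilon=d^{1-m}$, the relation $x_0\sim x_d$ reads $\varepsilon v\oplus h\sim(\varepsilon)\oplus h$. As $h\precsim(-1)$, it follows from \eqref{eq:borrow} that
\[\varepsilon v\oplus(-1)\sim(\varepsilon)\oplus(-1).\]
By \eqref{eq:split} and \eqref{eq:fourier}, $v$ is equivalent to the concatenation of $d^{2m-2}$ copies of $\varepsilon v$, and $(1)$ to that of $d^{2m-2}$ copies of $(\varepsilon)$. Converting the copies one at a time gives $v\oplus(-1)\sim(1,-1)$. The last assertion follows from \eqref{eq:root} and Lemma~\ref{lem:frame}.
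\end{proof}

\begin{corollary}\label{cor:fourier}
Let $d\geq2$ be arbitrary and $\cG=\{F_d\}$. A matrix $U\in U(d^n)$ is implementable if and only if $d^{k/2}U$ has entries in $\ZZ[\zeta]$ for some integer $k\geq0$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. The ring of $\cG$ is $R=\ZZ[\zeta,1/d]$. If $k$ is even, then $U\in U_{d^n}(R)$, and $U$ is implementable by Proposition~\ref{prop:fourier} and Lemma~\ref{lem:circuit}. If $k$ is odd, first multiply $U$ by $F_d^{-1}$ on one wire.
\end{proof}

\section{The general case}\label{sec:general}

We now let $\cH$ be any admissible set. Multiplying a non-monomial element of $\cH$ by permutation matrices, we obtain $G\in\Gamma$ whose first column $u$ satisfies $u_1u_2\neq0$. As $|u_1|<1$, there is $j>1$ with $G_{1j}\neq0$. We fix the non-zero elements
\[a=\bar u_1u_1u_2,\qquad b=\bar u_1u_2^2,\qquad c=\bar u_1G_{1j}u_1u_2,\qquad\lambda=2abc\]
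of $R$. A unitary matrix fixes $\one$ if and only if all its column sums are $1$. So some element of $\cH$ has a column $q$ with $\Sigma q\neq1$. We put
\[\kappa=2\lambda\bar\lambda\,(\Sigma q-1)\neq0.\]
Note that $u\sim q\sim(1)$.

\subsection{Small summands}
We show that small multiples of vectors over $cR$ can be extended to roots. It is convenient to allow sign changes for a moment. Let $\approx$ and $\precapprox$ be the relations attached to the set $\cH\cup\{(-1)\}$. Then
\begin{equation}\label{eq:signs}
x\approx y\quad\text{implies}\quad x^\pm\sim y^\pm.
\end{equation}
Indeed, an element of $\Gamma$ can be applied to each half of $x^\pm$, and a sign change in $x$ corresponds to a transposition in $x^\pm$.

\begin{lemma}\label{lem:bounded}
If $z$ is a vector over $\bar u_1G_{1j}R$, then $z\precapprox\one_n$ for some $n$.
\end{lemma}

\begin{proof}
Let $B$ be the set of $\alpha\in R$ with $(\alpha)\precapprox\one_n$ for some $n$. A vector $x$ over $R$ is over $B$ if and only if $x\precapprox\one_n$ for some $n$. Therefore $\Gamma$ preserves the set of vectors over $B$. The set $B$ contains $0$, $\pm1$ and the entries of all elements of $\Gamma$, and it is closed under multiplication. Hence every element of $R$ is a sum of elements of $B$.

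Let $\alpha,\beta\in B$. The vector $G(\alpha e_1)=\alpha u$ is over $B$, and so is $G(\alpha e_1+\beta e_j)$. The first entry of the latter is $\alpha u_1+\beta G_{1j}$. Thus $\alpha u+\beta G_{1j}e_1$ is over $B$ as well. Applying $G^{-1}$ and reading off the first entry, we find
\[\alpha+\bar u_1G_{1j}\beta\in B.\]
Starting from $\alpha=0$ and iterating, we obtain $\bar u_1G_{1j}R\subseteq B$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $z$ be a vector over $cR$ and let $m$ be sufficiently large. Then for every entry $\theta$ of $u^{\otimes m}$ there is a vector $h$ such that $\theta z^\pm\oplus h^\pm$ is a root.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounded} we have $z\precapprox u_1u_2\one_n$ for some $n$. Let $m\geq n$ and $\theta=u_{i_1}\cdots u_{i_m}$. The word $(i_1,\dots,i_m,1,2)$ is not constant, so it has at least $m+2$ distinct rearrangements. Thus $\theta u_1u_2$ occurs at least $n$ times in $u^{\otimes(m+2)}$, and
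\[\theta z\precapprox\theta u_1u_2\one_n\precapprox u^{\otimes(m+2)}\approx(1).\]
Choose $h$ with $\theta z\oplus h\approx(1)$ and apply \eqref{eq:signs}.
\end{proof}

\begin{lemma}\label{lem:reservoir}
We have $(a,-a,b,-b)\precsim(-1)$.
\end{lemma}

\begin{proof}
The vector $u^\pm$ is a root. The reflection in it maps $e_1$ to $e_1-\bar u_1u^\pm$, which has the entries $t$ and $-t$ for $t=\bar u_1u_2$. Hence $(t,-t)\precsim(1)$, and multiplying by $-1$ gives $(t,-t)\precsim(-1)$. By \eqref{eq:split} we have $u_1(t,-t)\oplus u_2(t,-t)\precsim(t,-t)$.
\end{proof}

\subsection{Exchanging vectors}
The next lemma is the main step. It deals with two vectors that are exchanged by a reflection of a special shape, and the proposition after it reduces the general case to this one.

\begin{lemma}\label{lem:exchange}
Let $x,y\in R^k$, and let $z\sim z'$ be vectors over $\lambda R$ of the same length. Put $x'=x\oplus z$ and $y'=y\oplus z'$, and suppose that
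\begin{enumerate}
\item[(a)] $\sprod{x'}{x'}=\sprod{y'}{y'}$ and $\sprod{x'}{y'}\in\RR$;
\item[(b)] up to the order of its entries, $x'-y'=s^\pm$ with $s$ over $\lambda R$.
\end{enumerate}
Then $x\oplus(-1)\sim y\oplus(-1)$.
\end{lemma}

\begin{proof}
Write $s=2as_0$ and $z=bz_0$ with $s_0$ and $z_0$ over $cR$. Choose $m$ so large that Lemma~\ref{lem:small} applies to both $s_0$ and $z_0$, and let $\theta$ be an entry of $u^{\otimes m}$. Then there is $h$ such that
\[\rho=\frac{\theta}{2a}(x'-y')\oplus h^\pm\]
is a root. By (a), the vector $\xi=\frac\theta2(x'+y')\oplus0$ is orthogonal to $\rho$. Thus $r_\rho\in\Gamma$ maps
\[\xi+a\rho=\theta x'\oplus ah^\pm\qquad\text{to}\qquad\xi-a\rho=\theta y'\oplus(-ah^\pm).\]
Since $-h^\pm$ is a permutation of $h^\pm$ and $z'\sim z$, we get
\[\theta x\oplus(\theta z\oplus ah^\pm)\sim\theta y\oplus(\theta z\oplus ah^\pm).\]
Now $h^\pm\precsim(1,-1)$, and $\theta z_0\precsim(1,-1)$ by the choice of $m$. Hence Lemma~\ref{lem:reservoir} gives
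\[\theta z\oplus ah^\pm\precsim(b,-b,a,-a)\precsim(-1).\]
By \eqref{eq:borrow} we conclude that $\theta x\oplus(-1)\sim\theta y\oplus(-1)$.

This holds for every entry $\theta$ of $u^{\otimes m}$. Using \eqref{eq:split} and converting one summand at a time, we obtain
\[x\oplus(-1)\sim\Bigl(\bigoplus_\theta\theta x\Bigr)\oplus(-1)\sim\Bigl(\bigoplus_\theta\theta y\Bigr)\oplus(-1)\sim y\oplus(-1).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:cancel}
Let $x,y\in R^k$ with $\sprod xx=\sprod yy$ and $x\equiv y\bmod\kappa R$. Then $x\oplus(-1)\sim y\oplus(-1)$.
\end{proposition}

\begin{proof}
Put $\fa=2\lambda\bar\lambda R$. In three steps we append to $x$ and $y$ equivalent vectors over $\lambda R$ of the same length, until Lemma~\ref{lem:exchange} applies. Each step preserves the equality of the norms.

First step. Let $\alpha=(\Sigma y-\Sigma x)/(\Sigma q-1)\in\fa$, and put $x^{(1)}=x\oplus\alpha q$ and $y^{(1)}=y\oplus\alpha e_1$. Then $s=x^{(1)}-y^{(1)}$ is a vector over $\fa$ with $\Sigma s=0$.

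Second step. Let $l$ be the length of $s$ and $p_i=s_1+\dots+s_i$, so that $p_0=p_l=0$. Put
\[x^{(2)}=x^{(1)}\oplus(p_0,\dots,p_{l-1}),\qquad y^{(2)}=y^{(1)}\oplus(p_1,\dots,p_l).\]
The appended vectors are permutations of each other, and $x^{(2)}-y^{(2)}=s^\pm$.

Third step. The element $\delta=\sprod{x^{(2)}-y^{(2)}}{y^{(2)}}$ lies in $\fa$, so $\beta=-\delta/(2\bar\lambda)$ lies in $\lambda R$. Put
\[x'=x^{(2)}\oplus(\lambda,\beta,0)^\pm,\qquad y'=y^{(2)}\oplus(0,\lambda,\beta)^\pm.\]
Then $x'-y'=s^\pm\oplus(\lambda,\beta-\lambda,-\beta)^\pm$, which gives (b). Finally
\[\sprod{x'}{y'}=\sprod{y^{(2)}}{y^{(2)}}+\delta+2\beta\bar\lambda=\sprod{y^{(2)}}{y^{(2)}}\]
is real, which gives (a).
\end{proof}

\subsection{Proof of the synthesis theorem}

\begin{theorem}\label{thm:stable}
Let $\cH$ be admissible. If $v$ is a unit vector over $R$ which is congruent to some $e_i$ modulo $\kappa R$, then $v\oplus(-1)$ is a root. For every $n$ and every $U\in U_n(R,\kappa R)$ we have $U\oplus U^{-1}\in\Gamma$.
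\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cancel} to $v$ and $e_i$. The second assertion follows from the first, \eqref{eq:root} and Lemma~\ref{lem:frame}.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the main theorem]
Take $\cH$ as in Lemma~\ref{lem:circuit}. Put $I=R$ if $F_d\in\cG$, and $I=\kappa R$ otherwise. Let $U\in U_{d^n}(R,I)$. By Proposition~\ref{prop:fourier} or Theorem~\ref{thm:stable}, the matrix $U\oplus U^{-1}$ lies in $\Gamma_{d^{n+m}}$ for large $m$. It has determinant $1$, so it lies in $C_{n+m}$ for large $m$.
\end{proof}

\section{Arithmeticity}\label{sec:arith}

We keep the notation of Section~\ref{sec:general} and assume that $R$ consists of algebraic numbers. Let $E$ be the fraction field of $R$ and $K=E\cap\RR$, so that $[E:K]\leq2$. The integral closure $\Rt$ of $R$ is a finite $R$-module and is stable under conjugation. It is therefore the ring of elements of $E$ that are integral away from a finite set $S$ of places of $K$, which we take to contain the Archimedean places. Let $\bG_N$ be the $K$-group $SU_N$ of the standard form, or $SO_N$ if $E=K$.

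The conductor of $R$ in $\Rt$ is non-zero. Hence we can fix a positive integer $\ell$, divisible by $4$ and by the discriminant of $E$, such that
\[\fb=\ell\Rt\quad\text{satisfies}\quad\fb\subseteq\kappa R\quad\text{and}\quad\fb\neq\Rt.\]
The group $\Lambda_N=SU_N(R,\fb)$ is a principal congruence subgroup of $SU_N(\Rt)$. Thus $\Lambda_N$ and $SU_N(R)$ are $S$-arithmetic subgroups of $\bG_N(K)$. Let $X_k$ be the set of unit vectors in $R^k$ which are congruent modulo $\fb$ to one of $e_1,\dots,e_k$.

\subsection{Orthogonal unit vectors}
We regard each subspace of $E^k$ as a quadratic space over $K$ by means of $Q(x)=\sprod xx$.

\begin{lemma}\label{lem:place}
There is a place $\fp\in S$ at which every non-degenerate $E$-subspace of $E^k$ of dimension at least $5$ is isotropic, and at which $\bG_N$ has rank at least $2$ for all $N\geq8$.
\end{lemma}

\begin{proof}
Any finite place has these properties. So does any complex place, and any real place which splits in $E\neq K$. Suppose that $S$ contains no place of these kinds. Then $R$ consists of algebraic integers, and every embedding $\iota\colon E\to\CC$ commutes with conjugation. Hence $|\iota(u_1)|^2\leq1-|\iota(u_2)|^2<1$ for all $\iota$. This is impossible for the non-zero algebraic integer $u_1$.
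\end{proof}

\begin{lemma}\label{lem:orthogonal}
Let $k\geq7$ and let $v\in X_k$ with $v\equiv e_1\bmod\fb$. Then there is $w\in X_{k-1}$ with $\sprod wv=0$ and $w\equiv e_2\bmod\fb$.
\end{lemma}

\begin{proof}
Let $v'=(v_1,\dots,v_{k-1})$. Its norm $\mu=1-v_k\bar v_k$ is congruent to $1$ modulo $\fb$, so $\mu\neq0$. Hence the orthogonal complement $W$ of $v'$ in $E^{k-1}$ is non-degenerate, of dimension $k-2\geq5$ over $E$. At each real place it is positive definite or isotropic, so it represents $1$ by the Hasse--Minkowski theorem. Put $L=W\cap\Rt^{k-1}$. For $\fq\notin S$ let $\fo_\fq$ be the valuation ring of $K_\fq$. We construct $w_\fq\in L_\fq$ with $Q(w_\fq)=1$.

Suppose that $\fq\nmid\ell$. Then $\fq$ is odd and unramified in $E$, so $\Rt_\fq^{k-1}$ is a unimodular quadratic $\fo_\fq$-lattice. It contains $L_\fq$ as a primitive sublattice of corank $[E:K]$. The radical of $L_\fq/\fq L_\fq$ therefore has dimension at most $[E:K]$, and $L_\fq/\fq L_\fq$ contains a non-degenerate plane. This plane represents $1$, and Hensel's lemma provides $w_\fq$.

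Suppose that $\fq\mid\ell$. Then $\mu$ is a unit at $\fq$. The vector $y=e_2-\bar v_2\mu^{-1}v'$ lies in $L_\fq$ and is congruent to $e_2$ modulo $\ell$. We have $Q(y)=1-v_2\bar v_2/\mu\in1+\ell^2\fo_\fq$. Since $4\mid\ell$, the identity
\[(1+\tfrac12\ell^2t)^2=1+\ell^2(t+\tfrac14\ell^2t^2)\]
and Hensel's lemma show that $Q(y)=\eta^2$ with $\eta\in1+\ell\fo_\fq$. Put $w_\fq=\eta^{-1}y$, which is congruent to $e_2$ modulo $\ell$.

By Lemma~\ref{lem:place} and Theorem~\ref{thm:sa} there is $w\in L$ with $Q(w)=1$ and $w\equiv e_2\bmod\fb$. As $\fb\subseteq R$, this vector is over $R$.
\end{proof}

\subsection{Bounding the dimension}
Theorem~\ref{thm:stable} gives no control on the number of additional coordinates. We now show that in large dimension none are needed.

\begin{proposition}\label{prop:bounded}
There is $N_0$ such that the following holds for all $N\geq N_0$.
\begin{enumerate}
\item[(a)] For every $v\in X_{N-1}$ we have $r_{v-e_N}\in\Gamma_N$.
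\item[(b)] For every $v\in X_N$ there is $\gamma\in\Gamma_N$ with $\gamma v=e_N$ which is congruent to a permutation matrix modulo $\fb$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Lambda_7$ is finitely generated. By Theorem~\ref{thm:stable} there is $N_0\geq15$ such that $B\oplus B^{-1}\in\Gamma_{N_0}$ for each $B$ in a finite generating set. Then for every $A\in\Lambda_7$ there is $A'\in U(7)$ with $A\oplus A'\in\Gamma_{N_0}$.

Let $N\geq N_0$. We prove (a) for $v\in X_k$ by induction on $k$, where $6\leq k<N$. After permuting the first $k$ coordinates we may assume that $v\equiv e_1\bmod\fb$.

If $k=6$, then $A=r_{v-e_7}r_{e_1-e_7}$ lies in $\Lambda_7$ and maps $e_1$ to $v$. Conjugating $r_{e_1-e_N}$ by $A\oplus A'$ gives $r_{v-e_N}\in\Gamma_N$.

If $k\geq7$, choose $w$ as in Lemma~\ref{lem:orthogonal}. By induction $r_{w-e_N}\in\Gamma_N$, and conjugating by a transposition gives $r=r_{w-e_k}\in\Gamma_N$. Modulo $\fb$, the matrix $r$ is the transposition of $e_2$ and $e_k$. Moreover $\sprod{rv}{e_k}=\sprod{rv}{rw}=0$. Thus $rv\in X_{k-1}$, and $r_{rv-e_N}\in\Gamma_N$ by induction. Since $r$ fixes $e_N$, we get $r_{v-e_N}=r\,r_{rv-e_N}\,r\in\Gamma_N$.

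For (b) we may again assume that $v\equiv e_1\bmod\fb$. Choose $w$ as in Lemma~\ref{lem:orthogonal} with $k=N$. By (a) we have $r=r_{w-e_N}\in\Gamma_N$, and $rv\in X_{N-1}$ as before. By (a) again, $\gamma=r_{rv-e_N}\,r$ lies in $\Gamma_N$. It has the required properties.
\end{proof}

\subsection{Proof of the arithmeticity theorem}

\begin{theorem}\label{thm:finiteindex}
Let $\cH$ be a finite admissible set of unitary matrices with algebraic entries, and let $N\geq N_0$. Then $\Gamma_N\cap SU_N(R)$ has finite index in $SU_N(R)$. Moreover $U\oplus U^{-1}\in\Gamma_N$ for every $U\in U_n(R,\fb)$ with $2n\leq N$.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition~\ref{prop:bounded}(a), conjugation by transpositions and Lemma~\ref{lem:frame}.

Let $\tau=r_{e_1-e_2}$ and $A\in\Lambda_N$. By Proposition~\ref{prop:bounded}(b) there is $\gamma\in\Gamma_N$, congruent to a permutation matrix, with $\gamma Ae_2=e_N$. Then $\gamma Ae_1\in X_{N-1}$. By part (a),
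\[A\tau A^{-1}=\gamma^{-1}r_{\gamma Ae_1-e_N}\gamma\in\Gamma_N.\]
Hence the group $H$ generated by the commutators $[A,\tau]=A\tau A^{-1}\tau$ with $A\in\Lambda_N$ is contained in $\Gamma_N\cap\Lambda_N$. It is normal in $\Lambda_N$, because
\[B[A,\tau]B^{-1}=[BA,\tau]\,[B,\tau]^{-1}.\]
By Lemma~\ref{lem:place}, the rank condition of Theorem~\ref{thm:arith} holds. If $H$ were finite, then $\tau$ would have finitely many conjugates under $\Lambda_N$, so a subgroup of finite index of $\Lambda_N$ would commute with $\tau$. This contradicts Zariski density. Thus $H$ has finite index in $\Lambda_N$, and hence in $SU_N(R)$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the main theorem]
Take $\cH$ as in Lemma~\ref{lem:circuit}, let $n$ be large and put $N=d^n$. By that lemma and Theorem~\ref{thm:finiteindex}, the group $C_n$ contains the subgroup $\Delta=\Gamma_N\cap SU_N(R)$, which has finite index in $SU_N(R)$. Similarly $U\oplus U^{-1}\in C_{n+1}$ for all $U\in U_N(R,\fb)$. So one ancilla suffices for $I=\fb$.

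It remains to bound $C_n$ from above. By the definition of $R$, conjugation by a gate or by its inverse preserves $M_N(R)$, and hence $M_N(\Rt)$. Therefore $C_n$ modulo scalars embeds in the stabilizer of $M_N(\Rt)$ in the group of $E$-algebra automorphisms of $M_N(E)$ that commute with the conjugate transpose. This stabilizer is an $S$-arithmetic subgroup of a $K$-group whose identity component is the adjoint group of $\bG_N$. By Theorem~\ref{thm:arith} it contains the image of $\Delta$ with finite index.
\end{proof}

\appendix

\section{Deciding exact synthesis}

Suppose that all permutations are allowed, and that the gates of a set $\cH$ may be applied under classical control. Then the circuits on $n$ wires form exactly the group $\Gamma_{d^n}$ of Section~\ref{sec:level}. In this model the congruence condition of the main theorem can be refined to a necessary and sufficient one.

\begin{theorem}
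Let $\cH$ be admissible and $U\in U(n)$. There is $V$ with $U\oplus V\in\Gamma$ if and only if $U$ has entries in $R$ and some $\gamma\in\Gamma$ satisfies
\[\gamma e_i\equiv Ue_i\bmod\kappa R\qquad(1\leq i\leq n).\]
For each fixed admissible $\cH$ with algebraic entries, it is decidable whether a given unitary matrix $U$ with algebraic entries has this property.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Conversely, suppose that it holds with $\gamma\in\Gamma_M$, $M\geq n$. The vectors $v_i=\gamma^{-1}Ue_i\in R^M$ are orthonormal, and $v_i\equiv e_i\bmod\kappa R$. By Theorem~\ref{thm:stable} the reflections $r_{v_i-e_{M+i}}$ lie in $\Gamma$. Composing their product with a permutation, we obtain $\gamma'\in\Gamma$ with $\gamma'e_i=v_i$ for $i\leq n$. Then $\gamma\gamma'$ has the form $U\oplus V$.

Now let the entries be algebraic. The ring $R$ is a finite union of cosets of $\fb$ in $\Rt$, so membership in $R$ is decidable, and $R/\kappa R$ is finite. Consider matrices over $R/\kappa R$ with $n$ columns and finitely many non-zero rows. Up to permutations of the rows, these are the elements of the free commutative monoid on the finite set $(R/\kappa R)^n\setminus\{0\}$. A matrix of size $k$ in $\cH$ replaces $k$ rows, some of which may be zero, by $k$ other rows. Thus the orbits of $\Gamma$ are the classes of a monoid congruence given by an explicit finite set of relations. The condition of the theorem says that $U$ and the identity matrix lie in the same class. This can be decided, since finitely presented commutative monoids have a uniformly solvable word problem \cite{MM}.
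\end{proof}

\end{document}
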